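\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage{cite,microtype,hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Undecidability of Flat Folding by Table Lookup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Eppstein's theorem that flat foldability is undecidable for self-similar crease patterns on a square, and $\mathsf{coRE}$-complete for one fixed pattern when finitely many folds on its boundary are prescribed. Both statements, for both labeled and unlabeled creases, follow from one explicit reduction that transcribes a table of forbidden strings into creases. It uses no Boolean circuits and no reference signal, and one flow argument positions all of its gadgets. We also give a brief proof of Eppstein's parameterized time bound for finite crease patterns.
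\end{abstract}

\section{Introduction}

A crease pattern determines where each point of a sheet of paper must go when it is folded flat. It does not determine how the layers are stacked, and finding a stacking in which the paper avoids itself can be hard. For finite patterns this problem is $\mathsf{NP}$-complete, by a reduction of Bern and Hayes~\cite{BH} that was repaired by Akitaya et al.~\cite{Box}. Hull and Zakharevich~\cite{HZ} and Assis~\cite{Assis} studied universal computation on infinite sheets. Eppstein~\cite{Epp} then showed that a finite square is enough, if its creases repeat at smaller and smaller scales. We reprove his two undecidability results~\cite[Theorems 6 and 7]{Epp}, each with or without mountain--valley labels:
\begin{itemize}
\item For one fixed self-similar crease pattern, it is $\mathsf{coRE}$-complete to test whether finitely many prescribed folds on the boundary extend to a flat folding (\cref{thm:fixed}).
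\item With no prescribed folds, and with the self-similar pattern as the input, flat foldability is undecidable (\cref{thm:free}).
\end{itemize}

Eppstein's proof, the only earlier one that we know, builds NOR gates and halting gates from the gadgets of Akitaya et al., routes them into circuits, and supplies the whole square with a signal that defines ``true''. It corrects the positions of the gadgets case by case. For the fixed pattern, further circuitry sorts the tiles into active and passive ones and runs a specially designed universal machine.

Three ideas let us dispense with these steps. First, we encode information by strings \emph{up to sign}. No reference signal is then needed, and one column of gadgets can rule out one forbidden string, so a table replaces the circuits. Second, the condition for the gadgets to line up is a flow equation, which can be solved without looking at their creases. Third, a short list of Wang tiles reads an input from the boundary and runs an ordinary Turing machine on it, so one reduction yields both theorems.

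From Eppstein we retain the use of the binary tiling and of Wang tiles, the grouping of gadgets into diamonds, and the row of gadgets that halves the scale; we prove what we need about them. Our two substantial outside ingredients are also his: the finite gadgets of Akitaya et al.\ and, for \cref{thm:free} only, a theorem of Kari~\cite{Kari}.

Eppstein's paper contains several other, independent results. In \cref{sec:fpt} we shorten the proof of its main algorithmic result by a standard method. We do not treat its remaining lower bounds.

\section{Preliminaries: Foldings and gadgets}

A \emph{crease pattern} divides the paper into \emph{faces} by line segments, its \emph{creases}. It is \emph{labeled} if every crease is marked as a mountain or a valley. A \emph{local flat folding} is a continuous map $\varphi$ from the paper to the plane that is an isometry on each face and reflects across each crease. A \emph{flat folding} adds an above--below relation for every two faces whose images overlap, subject to the usual conditions~\cite{Box,DO}:
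\begin{itemize}
\item The faces over any point are linearly ordered.
\item A face that passes across the image of a crease is not between the two faces of that crease.
\item Where two creases coincide and open to the same side, their four faces do not alternate.
\item The two faces of a labeled crease are ordered as its label requires.
\end{itemize}
Each condition concerns only the paper mapped near one point. Flat foldings can also be described by embeddings in space close to $\varphi$, as in~\cite{Epp}. In our patterns only finitely many faces are mapped near any point of the folded paper, so these embeddings arise in the usual way, by slightly separating the layers and rounding the creases.

The \emph{binary tiling} of the unit square has, at each level $k\ge0$, the $2^k$ tiles
\[
[j2^{-k},(j+1)2^{-k}]\times[2^{-k-1},2^{-k}],\qquad 0\le j<2^k.
\]
The tile at level $0$ is the \emph{root}, and the two tiles directly beneath a tile are its \emph{children}. A crease pattern on the open square is \emph{self-similar} if every tile contains a scaled copy of the same finite set of creases, with the same labels if any. Such a pattern is locally finite, and is therefore \emph{tame} in Eppstein's terminology. A \emph{boundary decision} prescribes the above--below relation of two overlapping faces that touch the boundary of the square.

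The following gadgets are the finite building blocks of the $\mathsf{NP}$-hardness proof in~\cite{Box}; they are also reviewed in~\cite[Section 6]{Epp}. They are drawn on a square grid with diagonals, and may be scaled and rotated.

\begin{lemma}[Akitaya et al.~\cite{Box}]
\label{lem:gadgets}
In both the labeled and the unlabeled setting, there are crease patterns with the following behavior.
\begin{itemize}
\item A \emph{wire} is a bundle of parallel creases, symmetric about its axis. Folding it translates its two sides toward each other by a distance called its \emph{width}. It has two flat foldings. For a directed wire these are its \emph{values} $+1$ and $-1$, and reversing the direction negates the value.
\item At a \emph{cross}, two perpendicular wires of equal width pass straight through each other. It folds with given values if and only if each wire has the same value on both sides.
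\item At a \emph{split} or a \emph{clause}, three wires end: a \emph{stem}, and two \emph{arms} at $135^\circ$ to the stem. Let their values, directed outward, be $s,a,a'$. A split folds with these values if and only if $a=a'=-s$. A clause does so if and only if they are not all equal.
\end{itemize}
\end{lemma}

We call splits and clauses \emph{junctions}. Their relations are unchanged by negating all values or by swapping the arms, so the mirror image of a junction is a junction of the same kind. The three translations encountered in walking around a junction must cancel. Thus, if its outward wires have widths $w_i$ and left unit normals $\nu_i$, then
\begin{equation}
\label{eq:balance}
w_1\nu_1+w_2\nu_2+w_3\nu_3=0.
\end{equation}
In particular, the stem is $\sqrt2$ times as wide as each arm.

The value of a wire that reaches the boundary can be fixed by boundary decisions. An unlabeled wire is a single pleat, and for it this amounts to declaring one crease a mountain or a valley.

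\section{From tables to crease patterns}

\subsection{Modules}

We assemble the gadgets into the five square \emph{modules} of \cref{fig:modules}. In the first four, a wire of width $\varepsilon$ meets the midpoint of each side. The \emph{blank}, \emph{copy} and \emph{choice} modules each contain a diamond of four junctions whose stems point outward. The \emph{branch} module omits the bottom junction. Its left and right junctions have the diagonal wires as stems, and so have arms of width $\varepsilon/2$. Two of these arms meet the bottom side, at one quarter and three quarters of its length.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2,
  S/.style={circle,draw,fill=white,inner sep=2pt},
  C/.style={circle,draw,fill=black,inner sep=2pt}]
\draw[gray] (0,0) rectangle (1,1);
\draw[thick] (.5,0)--(.5,1) (0,.5)--(1,.5);
\node[above] at (.5,1) {$t$};
\node[below] at (.5,0) {$b$};
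\node[left] at (0,.5) {$\ell$};
\node[right] at (1,.5) {$r$};
\node[anchor=base] at (.5,-.45) {cross};
\foreach \xx/\vs/\hs/\nm in {1.5/C/C/blank,3/S/S/copy,4.5/S/C/choice}{
\begin{scope}[shift={(\xx,0)}]
\draw[gray] (0,0) rectangle (1,1);
\draw[thick] (.5,1)--(.5,.75) (.5,0)--(.5,.25) (0,.5)--(.25,.5) (1,.5)--(.75,.5);
\draw[thick] (.5,.75)--(.25,.5)--(.5,.25)--(.75,.5)--cycle;
\node[\vs] at (.5,.75) {}; \node[\vs] at (.5,.25) {};
\node[\hs] at (.25,.5) {}; \node[\hs] at (.75,.5) {};
\node[anchor=base] at (.5,-.45) {\nm};
\end{scope}}
\begin{scope}[shift={(6,0)}]
\draw[gray] (0,0) rectangle (1,1);
\draw[thick] (.5,1)--(.5,.75) (.25,.5)--(.5,.75)--(.75,.5);
\draw (0,.5)--(.25,.5)--(.25,0) (1,.5)--(.75,.5)--(.75,0);
\node[S] at (.5,.75) {}; \node[C] at (.25,.5) {}; \node[S] at (.75,.5) {};
\node[anchor=base] at (.25,-.2) {$b'$};
\node[anchor=base] at (.75,-.2) {$b$};
\node[anchor=base] at (.5,-.45) {branch};
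\end{scope}
\end{tikzpicture}
\caption{The five modules. Splits are white and clauses are black. The values $t,b,b'$ are read downward, and $\ell,r$ are read rightward.}
\label{fig:modules}
\end{figure}

\begin{lemma}
\label{lem:modules}
Values on the outer wires of a module extend to values satisfying all of its gadgets exactly when the following relation holds:
\[
\begin{array}{ll}
\text{cross:} & b=t\text{ and }r=\ell;\\
\text{blank:} & \text{no condition};\\
\text{copy:} & r=t\text{ and }b=\ell=-t;\\
\text{choice:} & b\in\{t,\ell\}\text{ and }t\in\{b,r\};\\
\text{branch:} & b=r=t\text{ and }b'\in\{t,\ell\}.
\end{array}
\]
\end{lemma}

\begin{proof}
The cross is immediate. In a blank, give the diagonals value $+1$ in the clockwise direction; every clause then has unequal arms. In a copy or choice, the top split makes both upper diagonals carry $t$ downward, and the bottom split makes both lower diagonals carry $b$ downward. The outward values, stem first, are therefore $(-\ell,-t,b)$ at the left junction and $(r,-t,b)$ at the right junction. In a branch they are $(-t,-\ell,b')$ and $(-t,r,b)$. Now apply \cref{lem:gadgets}.
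\end{proof}

An \emph{array} is a grid of modules with $n$ rows and $2n$ columns, having branches throughout its bottom row and nowhere else. Place a scaled copy of it in every tile. If the columns of the two children of a tile are numbered consecutively from $1$ to $4n$, then the wires $b'$ and $b$ leaving column $c$ of the tile enter columns $2c-1$ and $2c$, with the correct positions and widths. A \emph{solution} of the array is an assignment of values to the outer wires of all modules, in all tiles, that satisfies the relations of \cref{lem:modules}.

\subsection{Alignment as a flow}

The three axes of a real junction need not pass through one point as they do in \cref{fig:modules}. One can read \eqref{eq:balance} as a balance of forces, a viewpoint familiar from twist tessellations~\cite{LB}. To align the gadgets, we also balance the torques.

\begin{lemma}
\label{lem:realize}
From an array one can compute a self-similar crease pattern, labeled or unlabeled as desired, such that the wire values of its flat foldings are exactly the solutions of the array.
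\end{lemma}

\begin{proof}
We first position the gadgets in the root tile. Regard wires as continuing through crosses, and allow each to shift parallel to itself. A cross simply moves with its two wires. At a junction, let $d_i$ be the leftward shift of the $i$th outward wire. Translating the gadget by a vector $v$ changes the shifts that it requires by $v\cdot\nu_i$. By \eqref{eq:balance}, the triples of shifts that fit some translate of the gadget therefore form a plane
\[
w_1d_1+w_2d_2+w_3d_3=\tau .
\]
Here $\tau=O(\varepsilon^2)$ depends on the gadget, is unchanged by rotation, and is negated by reflection. Since $w_id_i$ changes sign when a wire is seen from its other end, we are asking for a flow with net outflow $\tau$ at each junction.

An array has an even number of junctions of each kind and size. Use mirror images for half of them, so that the numbers $\tau$ sum to zero. The junctions, and the wires that do not meet the boundary of the tile, form a connected graph, because every column leads down to the row of branches. Hence the required flow exists on a spanning tree of this graph. Its shifts are $O(\varepsilon)$, and the wires meeting the boundary do not move. For small $\varepsilon$, scaled copies of the tile thus fit together into a self-similar crease pattern.

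Next we check that different gadgets do not collide when folded. Every vertex belongs to a gadget and the square is simply connected, so there is a local flat folding $\varphi$. We may take it to be a translation on each region between the wires. The displacement $D(p)=\varphi(p)-p$ then varies by $O(\varepsilon h)$ over a tile of height $h$. Let $p$ lie in such a tile, and let $q$ be any other point. Climb from both points through ancestor tiles until reaching equal or adjacent tiles on a common level. These have height $O(h+|p-q|)$, so summing two geometric series gives $|D(p)-D(q)|=O(\varepsilon)(h+|p-q|)$. For small $\varepsilon$ it follows that
\[
|\varphi(p)-\varphi(q)|\ge\tfrac12|p-q|-O(\varepsilon h).
\]
All constants are computable from the array. We can therefore compute a rational $\varepsilon$ so small that, wherever layers overlap, they all come from the vicinity of a single gadget or a single wire. Flat foldings of the gadgets that agree on shared wires then combine into a flat folding of the square. Conversely, a flat folding of the square restricts to each gadget. \cref{lem:modules} completes the proof.
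\end{proof}

\subsection{Table lookup}

Each tile has five edges: top, left, right, lower left and lower right. A \emph{prototile} assigns a color to each of the five. Given a finite set of prototiles, a \emph{Wang tiling} is a coloring of the edges of the binary tiling in which every tile is colored like some prototile. A \emph{boundary condition} specifies the colors of finitely many edges on the top and left sides of the square.

\begin{lemma}
\label{lem:table}
From a finite set of prototiles one can compute a self-similar crease pattern $P$, labeled or unlabeled as desired, that folds flat if and only if there is a Wang tiling. From a boundary condition one can further compute a finite set $F$ of boundary decisions, such that $P$ folds consistently with $F$ if and only if some Wang tiling meets the condition.
\end{lemma}

\begin{proof}
Choose $m$ so that the colors can be identified with distinct pairs $\{s,-s\}$ of words $s\in\{\pm1\}^m$. View a string in $\{\pm1\}^{5m}$ as five words, one per edge. Call it \emph{forbidden} unless these words name the colors of a prototile. The negative of a forbidden string is forbidden.

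We describe an array, with $n$ large enough to hold the following rows and columns. There are $5m$ \emph{data columns}. For $1\le i\le m$, put $c_i=m+2+i$ and assign the $i$th letters of the five words to columns as follows:
\[
\begin{array}{ccccc}
\text{left}&\text{lower left}&\text{top}&\text{right}&\text{lower right}\\
1+i&c_i&2c_i&4m+4+i&n+c_i
\end{array}
\]
To the right of all these, each forbidden string has its own \emph{check column}. The rows, from top to bottom, are listed below. Every module not mentioned is a cross.
\begin{enumerate}
\item The first row has blanks in all columns except those of the top word. Let $x_1,\dots,x_{5m}$ be the values in the data columns just beneath this row.
\item For each forbidden string $f$, and for $j=1,\dots,5m$ in turn, there are two rows. Each has a blank in column $1$ and a copy in the column of $x_j$. These copies send $x_j$ and $-x_j$ to the right, respectively, after which the data column again carries $x_j$. In the row that carries $f_jx_j$, the check column of $f$ has a copy if $j\in\{1,5m\}$, and a choice otherwise.
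\item For each $i\le m$, one row has copies in the $i$th columns of the left and right words, and a blank between them in column $m+2$.
\item The bottom row, after any rows of crosses needed as padding, consists of branches.
\end{enumerate}

Consider the check column of $f$. Its first copy sends $f_1x_1$ downward. Each choice passes down either the value from above or the new value $f_jx_j$. Its last copy requires the value from above to be $-f_{5m}x_{5m}$. This can happen exactly when the products $f_jx_j$ are not all equal, that is, when $x\ne\pm f$. So in any solution, the string $x$ of each tile names a prototile. The rows in item~3 make the right word of a tile the negative of the left word of its right neighbor. The branches make its two lower words equal to the top words of its children. Adjacent tiles thus agree on the color of their common edge, and we have a Wang tiling.

Conversely, take a Wang tiling, and fix one representative $s$ for each color. In every tile use $-s$ for the left word and $s$ for the other four words. Give each check column values as above, taking $r=t$ in each choice, and take $b'=t$ in each branch. With this choice a branch accepts any values from above and from the left. Each wire not yet accounted for either ends in a blank or at the boundary of the square, so it can take whatever value its other end requires. This gives a solution.

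Let $P$ be the pattern given by \cref{lem:realize}. The top word of the root, and the negated left word of each leftmost tile, are carried by wires that reach the boundary of the square. For each edge in a boundary condition, let $F$ set these wires to the representative of the specified color. Both directions of the argument respect these prescriptions.
\end{proof}

\section{Undecidability}

\subsection{A fixed crease pattern}

Simulating one step of a Turing machine by one row of tiles is a standard idea due to Wang; Robinson~\cite{Rob} carried out such a simulation in the hyperbolic plane. In our version the left child of a tile inherits its tape symbol, the right child holds padding, and the input is read from the left side of the square.

\begin{theorem}
\label{thm:fixed}
In both the labeled and the unlabeled setting, there is a self-similar (hence tame) crease pattern $P$ on a square for which the following problem is $\mathsf{coRE}$-complete, and so undecidable: given a finite set $F$ of boundary decisions, does $P$ have a flat folding consistent with $F$?
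\end{theorem}

\begin{proof}
Fix a deterministic Turing machine $M$ with a two-way infinite tape and an $\mathsf{RE}$-complete halting problem. It starts in state $q_0$ on the empty symbol $\square$ just left of its input, moves right on its first step, moves on every step, and halts when no transition applies. Use the prototiles below, where $a,a'$ range over tape symbols, $q,q'$ range over states, and all other symbols are new.
\[
\begin{array}{c|cc|cc|l}
\text{top}&\text{lower left}&\text{lower right}&\text{left}&\text{right}&\\ \hline
S&I&R&0&0&\\
I&I&a&a&0&\\
I&L&(q_0,\square)&\#&0&\\
L&L&\square&0&0&\\
R&\square&R&0&0&\\
a&a&{*}&0&0&\\
{*}&{*}&{*}&z&z&z\in\{0,\overrightarrow{q},\overleftarrow{q}\}\\
(q',a')&a&{*}&0&\overrightarrow{q}&\text{if }M\text{ maps }(q',a')\text{ to }(q,a,\text{right})\\
(q',a')&a&{*}&\overleftarrow{q}&0&\text{if }M\text{ maps }(q',a')\text{ to }(q,a,\text{left})\\
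a&(q,a)&{*}&\overrightarrow{q}&0&\\
a&(q,a)&{*}&0&\overleftarrow{q}&
\end{array}
\]
Let $P$ be the pattern that \cref{lem:table} produces from them. Given an input $a_1\cdots a_k$, prescribe color $S$ on top of the root, and colors $a_k,\dots,a_1,\#$ on the left side of the square at levels $1,\dots,k+1$.

Read the top colors of each level from left to right, ignoring every $*$. Level $1$ reads $IR$, and each later level begins with $I$ or $L$ and ends with $R$. Hence an arrow color can only start at a tile whose top color contains a state. It then passes through padding to the nearest other tile in its direction, which receives the new state. It follows that level $k+2$ is forced to read
\[
L\,(q_0,\square)\,a_1\cdots a_k\,\square^{k+1}R.
\]
From then on, a level can be completed exactly when $M$ has a transition to make. The next level then shows the next configuration, with one more $\square$ at each end; in particular the head never runs into $L$ or $R$. So a Wang tiling meets the boundary condition if and only if $M$ runs forever. By \cref{lem:table}, the folding problem is $\mathsf{coRE}$-hard.

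For membership, the flat foldings consistent with $F$ are the solutions of a computable list of finite constraints on Boolean variables, one variable for each overlapping pair of faces. By compactness, if there is no solution then some finite part of the list has none, and exhaustive search will find it.
\end{proof}

\subsection{No prescribed folds}

A \emph{binary tiling of the half-plane} consists of infinitely many rows of the same $2\times1$ tiles, unbounded to the left and right, with each tile having two children and one parent. It models a tiling of the hyperbolic plane, for which the undecidability of the domino problem was established by Kari and by Margenstern~\cite{Mar}. We use Kari's form of the result.

\begin{lemma}[Kari~\cite{Kari}]
\label{lem:kari}
It is undecidable whether a given finite set of five-edged prototiles admits a Wang tiling on a binary tiling of the half-plane.
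\end{lemma}

\begin{theorem}
\label{thm:free}
In both the labeled and the unlabeled setting, it is undecidable whether a self-similar crease pattern on a square, given by the creases of one tile, folds flat.
\end{theorem}

\begin{proof}
A Wang tiling of the half-plane restricts to one of the square, formed by any tile and its descendants. Conversely, any finite set of tiles of the half-plane lies among the descendants of two adjacent tiles, and these are arranged like the descendants of the two children of the root. A Wang tiling of the square therefore colors every such finite set, and by compactness the half-plane has a Wang tiling too. The result follows from \cref{lem:table,lem:kari}.
\end{proof}

\section{Finite crease patterns}
\label{sec:fpt}

Consider a finite pattern with $n$ creases and boundary segments. Their images under $\varphi$ cut the plane into \emph{cells}. The \emph{ply} is the largest number of layers over a cell, and the \emph{cell adjacency graph} joins cells that share an edge. Eppstein~\cite[Theorem 1]{Epp} proves the next bound by dynamic programming over the four types of bags in a nice tree decomposition. Classical variable elimination~\cite{BB} needs only one type of step. Like him, we use the fact that for an $N$-vertex graph of treewidth $w$, a tree decomposition of width at most $2w+1$ can be found in time $2^{O(w)}N$~\cite{Kor}.

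\begin{theorem}
\label{thm:fpt}
Flat foldability of a finite pattern of ply $p$, labeled or unlabeled, whose cell adjacency graph has treewidth $w$, can be decided in time $(p!)^{O(w)}n^2$.
\end{theorem}

\begin{proof}
We may assume that there is a crease, so $p\ge2$. Compute $\varphi$ by reflecting across successive creases, rejecting if this is inconsistent, and build the arrangement of cells in time $O(n^2)$. Give each cell a variable whose at most $p!$ values are the orders of its layers. At each edge of the arrangement, faces that continue across the edge must keep their order, and the conditions on creases must hold. Flat foldability is thus expressed by $O(n^2)$ constraints, each a table on two adjacent cells.

Find a tree decomposition as above, root it, and process the cells in decreasing order of the depth of their highest bag. To process $v$, replace all tables that mention $v$ by one table on their other variables, listing the assignments that extend to $v$. This preserves satisfiability. Every unprocessed cell that shares a bag with $v$ belongs to the highest bag of $v$, because its own bags are connected and reach at least as high. By induction, the variables of every table lie in a common bag, and each step involves at most $2w+2$ variables. Altogether $O(n^2)$ tables are created, and each is used in at most one step, at cost $(p!)^{O(w)}$. At the end no variables remain, and we accept if all remaining tables are true.
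\end{proof}

\end{document}
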